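\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\subs}[1]{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem. #1}\ }

\def\bA{\mathbb A}\def\bC{\mathbb C}\def\bL{\mathbb L}\def\bN{\mathbb N}
\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cA{\mathcal A}
\def\fa{\mathfrak a}\def\al{\alpha}
\def\Zmot{Z^{\mathrm{mot}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\title{An optimal combinatorial bound for the poles of the motivic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

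\begin{document}

\begin{abstract}
Budur, de Lorenzo Poza, Shi, and Zuo found poles of the motivic zeta function, given by the remarkable numbers, that can be read from the combinatorics of any log resolution. We extend their theorem to a lower bound for the pole order along each candidate factor of the denominator, and we prove that for ideals on smooth varieties no larger bound of this kind exists. We show that a remarkable number of a polynomial need not give a pole in the sense of Rodrigues and Veys. From the geometric genera of the strata we obtain further poles, in every dimension and with no genericity assumption on the numerical data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth irreducible complex variety of dimension $n$, and let $\fa$ be a non-zero ideal sheaf on $X$ with non-empty zero locus. The main case is $\fa=(f)$ for a regular function $f$. A log resolution gives many candidate poles for the motivic zeta function of $\fa$. It is hard to prove that a given candidate is a pole, since the contributions of different strata can cancel.

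Budur, de Lorenzo Poza, Shi, and Zuo \cite{BDSZ} showed that the combinatorics of the resolution alone excludes cancellation for certain candidates, the remarkable numbers. The strong monodromy conjecture for these was then proved in \cite{BSZ26}. Remarkable numbers are scarce, however. For log canonical hypersurfaces, non-degenerate hypersurfaces, and reduced hyperplane arrangements, the log canonical threshold is the only one \cite[\S 6]{BDSZ}. In this article we find a larger combinatorial set of poles, with lower bounds for their orders, and we show that these bounds are the best possible.

To state the results, let $\mu:Y\to X$ be a log resolution of $\fa$. Write $\fa\cO_Y=\cO_Y(-\sum_{i\in S}N_iE_i)$ and $K_\mu=\sum_{i\in S}(\nu_i-1)E_i$. For $I\subset S$ put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$. By \cite{DL}, see \cite{VZ} for ideals, the motivic zeta function
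\begin{equation}\label{eqZ}
\Zmot_\fa(T)=\sum_{I\subset S}[E_I^\circ]\prod_{i\in I}\frac{(\bL-1)\bL^{-\nu_i}T^{N_i}}{1-\bL^{-\nu_i}T^{N_i}}
\end{equation}
does not depend on $\mu$. Let $c_I$ be the number of irreducible components of $E_I$. The numbers $\nu_i$, $N_i$, $c_I$ form the \emph{labelled complex} $\Delta(\mu)$, taken up to renaming the elements of $S$. A \emph{face} is a non-empty $I$ with $c_I>0$. For a face put $N_I=\gcd_{i\in I}N_i$ and $\al_I=\min_{i\in I}\nu_i/N_i$. A number $\al$ is \emph{remarkable} if $\al=\al_I$ for a face $I$ such that $N_J\nmid N_I$ for all faces $J$ with $\al_J<\al$.

A \emph{level} for $\al\in\bQ_{>0}$ is an integer $d\ge1$ with $d\al\in\bZ$. It specifies a candidate factor $1-\bL^{-d\al}T^d$ of the denominator. We write $\ord_{\al,d}\Zmot_\fa$ for the largest pole order at the roots $T=\xi\bL^\al$, $\xi^d=1$, of this factor, see \ref{subPoles}. Thus $-\al$ is a pole in the sense of \cite{BDSZ} if and only if $\ord_{\al,d}\Zmot_\fa>0$ for some level $d$.

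\begin{definition}\label{defMain}
Let $\al\in\bQ_{>0}$ and let $d$ be a level. Put $a_i=\nu_i-\al N_i$, and split each $I\subset S$ as $I_-\sqcup I_0\sqcup I_+$ according to the sign of $a_i$.
\begin{enumerate}
\item Let $\rho_d(\al)$ be the maximum of $|I_0|$ over the faces $I$ such that $\gcd(N_J,d)\nmid N_I$ for all faces $J$ with $\al_J<\al$. It is $0$ if there is no such face.
\item Let
\begin{equation}\label{eqC}
C_\al(t)=\sum_{I\subset S}(-1)^{|I_-|}c_I\Big(\sum_k t^{\sum k_iN_i}\Big)\prod_{i\in I_0}\frac{t^{N_i}}{1-t^{N_i}},
\end{equation}
where $k$ runs over the finitely many elements of $\bZ_{>0}^{I_+}\times\bZ_{\le0}^{I_-}$ with $\sum k_ia_i<1$. Let $\kappa_d(\al)\ge0$ be the largest pole order of $C_\al$ at a $d$-th root of unity.
\item Put $r_d(\al)=\max\{\rho_d(\al),\kappa_d(\al)\}$. We call $\al$ \emph{notable} if $r_d(\al)>0$ for some level $d$.
\end{enumerate}
\end{definition}

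\begin{theorem}\label{thmA}
Let $X$ and $\fa$ be as above, let $\al\in\bQ_{>0}$, and let $d$ be a level for $\al$. Then:
\begin{enumerate}
\item $\rho_d(\al)$, $C_\al(t)$, and $r_d(\al)$ do not depend on the log resolution.
\item $\ord_{\al,d}\Zmot_\fa\ge r_d(\al)$. In particular, $-\al$ is a pole of $\Zmot_\fa(T)$ if $\al$ is notable.
\end{enumerate}
\end{theorem}

If all $N_i$ divide $d$, then $\rho_d(\al)>0$ exactly when $\al$ is remarkable. So Theorem \ref{thmA} contains the main theorem \cite[Theorem 1.2]{BDSZ}. It also contains the bound on orders in \cite[Theorem 1.4 (2)]{BDSZ}, because by \cite[Theorem 4.10]{BDSZ} the order appearing there is at most $\rho_d(\al)$. There are notable numbers that are not remarkable already for log canonical hypersurfaces and for reduced arrangements, see \ref{exLc} and \ref{exArr}.

The second main result is that Theorem \ref{thmA} cannot be improved. Fix $\al$ and $d$. Call an integer-valued function $\Phi$ on labelled complexes a \emph{combinatorial bound} if it has the two properties in Theorem \ref{thmA}: for every $(X,\fa)$, the value $\Phi(\Delta(\mu))$ is independent of $\mu$ and is at most $\ord_{\al,d}\Zmot_\fa$.

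\begin{theorem}\label{thmB}
The function $r_d(\al)$ is the largest combinatorial bound. More precisely, for every $(X,\fa)$ there exist a log resolution $\tilde\mu$ of the pullback of $\fa$ to some $X\times\bA^M$, and a monomial ideal $\fa'$ on an open subset of an affine space with a log resolution $\mu'$, such that
$$\Delta(\mu')=\Delta(\tilde\mu)\qquad\text{and}\qquad\ord_{\al,d}\Zmot_{\fa'}=r_d(\al).$$
\end{theorem}

The level is needed in this statement: the version without levels is false, see \ref{exLevel}. We do not know whether a larger bound exists if one requires it to hold only for principal ideals, but see \ref{exQuad}. We also do not prove the monodromy conjecture for the notable numbers.

\subs{Poles in the sense of Rodrigues and Veys.}
The earlier definition of a pole in \cite{RV} looks only at $T=\bL^\al$. As in \cite{BDSZ}, we call such poles \emph{RV-poles}. If $b$ is the denominator of $\al$, the proof of Theorem \ref{thmA} shows that $-\al$ has order at least $r_b(\al)$ as an RV-pole. One would like every remarkable number to give an RV-pole. This fails even for polynomials.

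\begin{theorem}\label{thmRV}
In $\bZ[u,v,w,y]$ let $p=uv+w^2-1$, $h=1+p(u^2-u-1)$, and
$$f=p^3\,y^4\,\big(y+p^2(p-1)^5\big)^2\,h^{10}.$$
Then $1/5$ is a remarkable number of $f:\bA^4\to\bA^1$, but $-1/5$ is not an RV-pole of $\Zmot_f(T)$.
\end{theorem}

\subs{Strata of positive genus.}
In view of Theorem \ref{thmB} it is natural to bring in some geometry of the strata. Two birational invariants already give many poles. Let $q_i$ be the Hodge number $h^{n-2,0}$ of a smooth projective model of $E_i$. For $i\ne j$ let $p_{ij}$ be the sum of the geometric genera of the components of $E_i\cap E_j$.

\begin{theorem}\label{thmG}
Let $n\ge2$, $\fa=(f)$, $\al\in\bQ_{>0}$, and $a_i=\nu_i-\al N_i$.
\begin{enumerate}
\item If $a_i=a_j=0$ and $p_{ij}>0$ for some $i\neq j$, then $-\al$ is an RV-pole of $\Zmot_f(T)$ of order at least $2$.
\item Suppose that all $E_i$ with $a_i=0$ are exceptional, as is automatic if $f$ is reduced and $\al\ne1$. If one of them satisfies
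$$\sum_{j:\ a_j>0,\ a_j\ne1}p_{ij}>q_i,$$
then $-\al$ is an RV-pole of $\Zmot_f(T)$.
\end{enumerate}
\end{theorem}

Any number of other divisors may have the ratio $\al$ here, and the $a_j$ may be integers. For $n=2$ one has $q_i=1$ and $p_{ij}$ counts points. So Theorem \ref{thmG} extends to all dimensions the fact, due to Veys \cite{Ve}, that the rupture divisors of a reduced plane curve give poles.

\begin{corollary}\label{corN}
Let $f$ be a reduced polynomial in $n\ge3$ variables. Let $\gamma$ be a compact facet of its Newton polyhedron, lying on the hyperplane $\sum\omega_im_i=N$ with $\omega\in\bZ_{>0}^n$ primitive. Suppose that $f$ is non-degenerate along $\gamma$ and its faces, and that $\gamma$ has a lattice point in its relative interior. Then $-(\omega_1+\dots+\omega_n)/N$ is an RV-pole of $\Zmot_f(T)$.
\end{corollary}

\subs{Earlier work.}
The use of positivity in one residue class of exponents of $T$, which underlies $\rho_d$, comes from \cite{BDSZ}. The signs in \eqref{eqC} come from reversing geometric series, as in the Lawrence--Varchenko decomposition of a polytope. For hyperplane arrangements, the constant term of such an expansion of a residue is computed in \cite[Proposition 1.3]{BSZ24}. The closest work to Theorem \ref{thmG} that we know is that of Rodrigues \cite{Ro04,Ro05}, who gave geometric criteria for poles of Hodge zeta functions, for poles of order at least $n-1$ and in dimension three.

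\subs{Outline.}
Section \ref{secPre} fixes the notation and the definition of poles. Section \ref{secTr} studies a truncation of rational functions in two variables. It is used in Section \ref{secNot} to prove Theorem \ref{thmA} and in Section \ref{secOpt} to prove Theorem \ref{thmB}. Section \ref{secGen} proves Theorem \ref{thmG} and Corollary \ref{corN}. Section \ref{secEx} contains the proof of Theorem \ref{thmRV} and other examples.

\section{Preliminary material}\label{secPre}

\subs{Notation.}
Log resolutions of $\fa$ are isomorphisms outside the zero locus of $\fa$. We put
$$x=\bL^{-1},\qquad z_i=x^{\nu_i}T^{N_i},\qquad G_I=\prod_{i\in I}\frac{z_i}{1-z_i},$$
so that $\Zmot_\fa=\sum_I[E_I^\circ](\bL-1)^{|I|}G_I$. We write $\cO$ for the localization of $\bZ[x]$ at the multiplicative set $1+x\bZ[x]$, and $\bQ\cO$ for $\bQ\otimes\cO$. The elements of $1+x\cO$ are units of $\cO$.

\subs{Poles.}\label{subPoles}
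We follow \cite[\S2]{BDSZ}. Let $A$ be obtained from $\bC[\bL^q\mid q\in\bQ]$ by inverting $1-\xi\bL^q$ for all $q\ne0$ and all roots of unity $\xi$. Let $\cA=K_0(\mathrm{Var}_\bC)[\bL^{-1}]\otimes_{\bZ[\bL^{\pm1}]}A$. Write $\Zmot_\fa=P/Q$, with $P\in\cA[T]$ and $Q$ a product of factors $1-z_i$. The \emph{pole order} at $T=\xi\bL^\al$ is the multiplicity of $T-\xi\bL^\al$ in $Q$ minus its multiplicity in $P$, or $0$ if this difference is negative. RV-poles are defined in the same way with $\bQ$ in place of $\bC$ and $\xi=1$ throughout.

\subs{Hodge numbers.}\label{subHodge}
For a variety $V$ let $e^{p,q}(V)=\sum_i(-1)^ih^{p,q}(H^i_c(V))$. For $k\ge0$ put
$$\tau_k(V)=(-1)^k\sum_pe^{p+k,p}(V)\,\bL^p.$$
This defines a $\bZ[\bL^{\pm1}]$-linear map $K_0(\mathrm{Var}_\bC)[\bL^{-1}]\to\bZ[\bL^{\pm1}]$. Comparing the components of $V$ with smooth projective models, one finds:
\begin{itemize}
\item If $V$ has pure dimension $m$ and $c$ components, then $\tau_0(V)$ has leading term $c\,\bL^m$.
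\item If $\dim V\le k$, then $\tau_k(V)$ is the sum of the geometric genera of the $k$-dimensional components of $V$.
\item If $V$ is irreducible of dimension $k+1$, with smooth projective model $\bar V$, then $\tau_k(V)\in h^{k,0}(\bar V)\,\bL+\bZ$. Here one uses $h^{k+1,1}(\bar V)=h^{k,0}(\bar V)$.
\end{itemize}
The map $\tau_k$ extends to an $A[T]$-linear map $\cA[T]\to A[T]$, which preserves divisibility by powers of $T-\xi\bL^\al$. Hence the pole order of $\tau_k\Zmot_\fa\in\bQ(x,T)$ at any of these points is at most that of $\Zmot_\fa$. If all $[E_I^\circ]$ lie in $\bZ[\bL]$, then equality holds for $k=0$. The same applies to RV-poles.

\section{Truncated specializations}\label{secTr}

In this section and the next two we fix $\al$ and a level $d$. We write $\ord=\ord_{\al,d}$ and $z=x^{d\al}T^d$.

The \emph{excess} of a Laurent monomial $x^kT^m$ is $k-\al m$. For $0\le m<d$ let $e_m=x^{\lceil\al m\rceil}T^m$, and let $\delta_m\in[0,1)$ be its excess. We read the index $m$ modulo $d$. Every monomial is uniquely of the form $x^jz^le_m$, and $j$ is the integer part of its excess. Every $F\in\bQ(x,T)$ is uniquely of the form
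$$F=\sum_{m=0}^{d-1}F_m\,e_m,\qquad F_m\in\bQ(x,z).$$
The roots of $1-z$ are simple and are permuted by the substitutions $T\mapsto\xi T$ with $\xi^d=1$. Each $F_me_m$ is a linear combination of the $F(x,\xi T)$. Hence $\ord F$ is the largest of the pole orders of the $F_m$ along $z=1$. If $\ord F\le s$, we define the \emph{leading coefficient}
$$\lc_s(F)=\sum_m\big((1-z)^sF_m\big)\big|_{z=1}\;e_m\quad\in\ \bQ(x)[T]/(1-z).$$
It is the reduction of $(1-z)^sF$ modulo $1-z$.

\begin{definition}
Let $R$ be the ring of fractions $P/(Q_1Q_2)$ with $P\in\bQ[x,z^{\pm1}]$, $Q_1\in1+x\bZ[x,z^{\pm1}]$, and $0\ne Q_2\in\bQ[z]$. Let $B=\bigoplus_mRe_m$. The \emph{truncated specialization} is the additive map
$$\theta:B\to\bQ(t),\qquad\theta(F)=\sum_{m=0}^{d-1}F_m(0,t^d)\,t^m.$$
\end{definition}

Note that $B$ is a subring of $\bQ(x,T)$ containing $\cO$ and all monomials of non-negative excess. The map $\theta$ vanishes on $xB$. It sends $x^kT^m$ to $t^m$ if the excess lies in $[0,1)$, and to $0$ if the excess is at least $1$.

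\begin{lemma}\label{lemTheta}
Let $F\in B$ with $\ord F\le s$. Let $s'\ge0$ be the largest pole order of $\theta(F)$ at a $d$-th root of unity. Then $s'\le s$. If $s'<s$, then $\lc_s(F)\in\bigoplus_mx\,\bQ\cO\,e_m$.
\end{lemma}

\begin{proof}
By the same averaging as above, $s'$ is the largest pole order of the $F_m(0,z)$ at $z=1$. No $Q_1$ is divisible by $1-z$. So we can write $(1-z)^sF_m=P/(Q_1Q_2)$ with $Q_2(1)\ne0$. This function is regular at $(x,z)=(0,1)$, which gives $s'\le s$. Its restriction to $z=1$ lies in $\bQ\cO$. If $s'<s$, then $P(0,1)=0$, so the restriction lies in $x\,\bQ\cO$.
\end{proof}

\begin{lemma}\label{lemG}
Let $I$ be any non-empty finite set with labels $(\nu_i,N_i)\in\bZ_{>0}^2$.
\begin{enumerate}
\item We have $G_I\in B$ and, with $k$ as in \eqref{eqC},
$$\theta(G_I)=(-1)^{|I_-|}\Big(\sum_kt^{\sum k_iN_i}\Big)\prod_{i\in I_0}\frac{t^{N_i}}{1-t^{N_i}}.$$
\item If $\gcd(N_I,d)\nmid m$, then $(G_I)_m=0$.
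\item If $\gcd(N_I,d)\mid m$ and $I_-=\emptyset$, then $(1-z)^{|I_0|}(G_I)_m$ is finite and positive for $z=1$ and $0<x<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monomial $z_i$ has excess $a_i$. If a monomial $y$ has positive excess, then $y^d=x^jz^l$ with $j\ge1$. Hence $1/(1-y)=(1+y+\dots+y^{d-1})/(1-y^d)$ lies in $B$, and it is congruent to $1+y+\dots+y^{d-1}$ modulo $xB$. Apply this to $y=z_i$ for $i\in I_+$. For $i\in I_-$ apply it to $y=z_i^{-1}$, using $z_i/(1-z_i)=-1/(1-z_i^{-1})$. For $i\in I_0$ we have $z_i/(1-z_i)=(z_i+\dots+z_i^d)/(1-z^{N_i})\in B$. Since $z_i$ has excess zero, $\theta$ turns multiplication by this element into multiplication by $t^{N_i}/(1-t^{N_i})$. Multiplying out gives the formula.

For (2) and (3) write
$$G_I=\sum_{k\in\{1,\dots,d\}^I}\ \prod_{i\in I}z_i^{k_i}\Big/\prod_{i\in I}\big(1-x^{da_i}z^{N_i}\big).$$
The denominator lies in $\bQ(x,z)$. The numerator is a sum of monomials, and their $T$-degrees modulo $d$ are exactly the multiples of $\gcd(N_I,d)$. Both claims follow.
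\end{proof}

\section{Notable numbers}\label{secNot}

In this section we prove Theorem \ref{thmA}. From now on let
\begin{equation}\label{eqF}
F=\bL^{-n}\tau_0\Zmot_\fa=\sum_{I:\ c_I>0}w_IG_I,\qquad w_I=\bL^{-n}(\bL-1)^{|I|}\tau_0(E_I^\circ)\in c_I+x\bZ[x].
\end{equation}
The function $F$ is independent of $\mu$, and it does not change if $X$ is replaced by $X\times\bA^s$.

Call a class $m$ modulo $d$ \emph{low} if $\gcd(N_J,d)\mid m$ for some face $J$ with $\al_J<\al$, and \emph{high} otherwise. A low class contains arbitrarily large multiples of this $N_J$. Multiples of low classes are low.

\begin{lemma}\label{lemK}
There is $K\ge1$ with the following property. If $J$ is a face with $\al_J<\al$ and $N\ge K$ is a multiple of $N_J$, then there is $k\in\bN^J$ with $\sum k_jN_j=N$ and $\sum k_j\nu_j<\al N$.
\end{lemma}

\begin{proof}
Choose $j_0\in J$ with $\nu_{j_0}/N_{j_0}=\al_J$. Represent each multiple of $N_J$ modulo $N_{j_0}$ by a fixed non-negative combination of the $N_j$. Every large $N$ is then reached by increasing $k_{j_0}$, and $\sum k_j\nu_j=\al_JN+O(1)$. There are finitely many $J$.
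\end{proof}

\begin{lemma}\label{lemHigh}
The set of high classes is independent of $\mu$. The largest pole order along $z=1$ of the $F_m$ with $m$ high is $\rho_d(\al)$, an empty maximum being $0$.
\end{lemma}

\begin{proof}
Expand $F$ as a power series in $T$. Since $w_I(0)>0$, the coefficient of $T^N$, for $N>0$, vanishes at $x=0$ to order $\min\sum k_i\nu_i$. Here the minimum runs over faces $I$ and $k\in\bZ_{>0}^I$ with $\sum k_iN_i=N$. If this order is less than $\al N$, then the minimizing face has $\al_I<\al$ and $N_I\mid N$, so the class of $N$ is low. Conversely, every low class contains such an $N$ by Lemma \ref{lemK}. So $F$ determines the low classes.

Let $m$ be high. By Lemma \ref{lemG} (2), only the faces with $\gcd(N_I,d)\mid m$ contribute to $F_m$, and they have $I_-=\emptyset$. Since $w_I>0$ for small $x>0$, Lemma \ref{lemG} (3) shows that the pole order of $F_m$ is the maximum of $|I_0|$ over these faces. A face $I$ occurs for some high $m$ if and only if the class of $N_I$ is high. This is the condition in Definition \ref{defMain} (1).
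\end{proof}

\subs{Proof of Theorem \ref{thmA}.}
By \eqref{eqF} and Lemma \ref{lemG} (1), we have $F\in B$ and $\theta(F)=C_\al$. Together with Lemma \ref{lemHigh} this proves (1). Lemma \ref{lemTheta} gives $\ord F\ge\kappa_d(\al)$, and Lemma \ref{lemHigh} gives $\ord F\ge\rho_d(\al)$. Now (2) follows from \ref{subHodge}.

If $d$ is the denominator of $\al$, then $1-z$ is irreducible in $\bQ(x)[T]$. So $F$ has the same pole order at all its roots, and $r_d(\al)$ also bounds the order of $-\al$ as an RV-pole. \hfill$\Box$

\begin{remark}
The same bound holds for Igusa's zeta function. Let a polynomial $f$, the resolution $\mu$, and all components of the $E_I$ be defined over a number field. For almost all primes, with residue field $\mathbb F_q$, Denef's formula \cite{De} writes Igusa's zeta function as $\sum_Iw_{I,q}G_I(q^{-1},T)$, where $w_{I,q}=q^{-n}(q-1)^{|I|}\#E_I^\circ(\mathbb F_q)$. By the Lang--Weil estimate, $w_{I,q}\to c_I$ as $q\to\infty$. So the proof of Lemma \ref{lemHigh} applies for large $q$. The Laurent coefficients of $(G_I)_m$ in $1-z$ are regular at $x=0$. Hence, if $\kappa_d(\al)>0$, the coefficient of $(1-z)^{-\kappa_d(\al)}$ in some class $m$ has a non-zero limit. Thus for almost all primes the pole order at some $T=\xi q^\al$ with $\xi^d=1$ is at least $r_d(\al)$.
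\end{remark}

\section{Optimality}\label{secOpt}

In this section we prove Theorem \ref{thmB}. We first lower the order of $F$ to $r_d(\al)$ by subtracting certain products. Then we create faces with these products by blowing up. Finally we change the varieties $E_I^\circ$ while keeping the labelled complex.

After blowing up the components of the $E_I$ in order of increasing dimension, we may assume that all $c_I\le1$. Let $K$ be as in Lemma \ref{lemK}.

\begin{definition}
A product $\prod_{i=1}^hy_i/(1-y_i)$ with $h\ge1$ is \emph{admissible} if the $y_i$ are monomials of non-negative excess, and there is a face $J$ with $\al_J<\al$ such that the $T$-degree of each $y_i$ is at least $K$ and divisible by $N_J$. Let $\cM$ be the $\cO$-module generated by the admissible products.
\end{definition}

By Lemma \ref{lemG}, $\cM\subset B$, and $H_m=0$ for $H\in\cM$ and $m$ high. Put $\Lambda=\bigoplus_{m\text{ low}}\cO e_m\subset\bQ(x)[T]/(1-z)$.

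\begin{lemma}\label{lemLead}
Let $s\ge1$. Every element of $\bQ\Lambda$ equals $\lc_s(H)$ for some $H\in\cM$ with $\ord H\le s$.
\end{lemma}

\begin{proof}
These leading coefficients form an $\cO$-module $\Lambda_s$. Let $m$ be low. Choose a face $J$ with $\al_J<\al$ and a multiple $N\ge K$ of $N_J$ with $N\equiv m$ modulo $d$. Let $y=x^{\lceil\al N\rceil}T^N$, so that $y\equiv e_m$ modulo $1-z$. Let $l\ge K$ be any multiple of $N_J$.

If $\delta_m>0$, put $g_m=e_m/(1-e_m)$. The admissible product
$$\frac y{1-y}\Big(\frac{z^l}{1-z^l}\Big)^s$$
has order $s$ and leading coefficient $l^{-s}g_m$.

If $\delta_m=0$, put $g_m=e_m$. Let $k=dl$, $U=y/(1-y)$, and $V=y^k/(1-y^k)$. With $\Psi=(1+U)^k-U^k$ we have
$$V=\frac{U^k}\Psi,\qquad1+V=\frac{(1+U)^k}\Psi,\qquad\frac y{1-y^k}=\frac{U(1+U)^{k-1}}\Psi.$$
Since $U^k$ and $(1+U)^k$ generate the unit ideal of $\bZ[U]$, we get $1/\Psi\in\bZ[U,V]$. Hence
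$$\frac y{(1-y^k)^s}=\frac y{1-y^k}\,(1+V)^{s-1}$$
is an integer polynomial in $U$ and $V$. Setting $y=0$ shows that this polynomial has no constant term, so the element lies in $\cM$. As $y^k=z^{Nl}$, it has order $s$ and leading coefficient $(Nl)^{-s}g_m$.

In both cases, varying $l$ gives $\bQ g_m\subset\Lambda_s$. It remains to show that the $g_m$ generate $\Lambda$ over $\cO$. Modulo $1-z$ we have $e_m^j=x^{\lfloor j\delta_m\rfloor}e_{jm}$. So for $\delta_m>0$,
$$g_m=\frac{e_m+\dots+e_m^d}{1-x^{d\delta_m}}\in\Lambda,\qquad g_m\equiv\sum_{j\ge1,\ j\delta_m<1}e_{jm}\pmod{x\Lambda}.$$
In the last sum $\delta_{jm}=j\delta_m$. Order the low classes by $\delta_m$. Then the matrix expressing the $g_m$ in the $e_m$ is unitriangular modulo $x$. Its determinant lies in $1+x\cO$ and is therefore a unit.
\end{proof}

\begin{lemma}\label{lemLower}
There is $H\in\cM$ with $\ord(F-xH)\le r_d(\al)$.
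\end{lemma}

\begin{proof}
Choose $H\in\cM$ such that $s=\ord(F-xH)$ is minimal, and suppose $s>r_d(\al)$. For $m$ high, $(F-xH)_m=F_m$ has pole order less than $s$ by Lemma \ref{lemHigh}. Moreover $\theta(F-xH)=C_\al$ and $\kappa_d(\al)<s$. So $\lc_s(F-xH)\in x\,\bQ\Lambda$ by Lemma \ref{lemTheta}. By Lemma \ref{lemLead} it equals $x\lc_s(H')$ for some $H'\in\cM$ with $\ord H'\le s$. Then $\ord(F-x(H+H'))<s$, a contradiction.
\end{proof}

\begin{lemma}\label{lemFaces}
Given finitely many admissible products, there is a log resolution $\tilde\mu$ of the pullback of $\fa$ to some $X\times\bA^M$, with all $c_I\le1$, such that each of the products equals $G_I$ for a face $I$ of $\Delta(\tilde\mu)$.
\end{lemma}

\begin{proof}
Let $J\subset I$ be faces, and let
\begin{equation}\label{eqLabel}
(\nu,N)=(s,0)+\sum_{j\in J}k_j(\nu_j,N_j),\qquad s\ge1,\quad0\ne k\in\bN^J.
\end{equation}
We create a vertex $e$ with label $(\nu,N)$ such that $I\cup\{e\}$ is a face and all old faces remain faces.

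Choose $j$ with $k_j>0$ and blow up $E_j\times\{0\}$ in $Y\times\bA^s$. The new vertex $e$ has label $(\nu_j+s,N_j)$. The old faces remain, and $I\cup\{e\}$ is a face. Next, for any $j'\in J$, blowing up $E_e\cap E_{j'}$ gives a vertex $e'$ whose label is the sum of those of $e$ and $j'$. The faces not containing $e$ remain, and $I\cup\{e'\}$ is a face. Repeating this with $e'$ in place of $e$, we reach the label \eqref{eqLabel}. At each step every non-empty intersection of divisors is a blow-up of an earlier one or a projective bundle over an earlier one. So it is irreducible.

By Lemma \ref{lemK}, the exponents of each monomial $x^\nu T^N$ in an admissible product have the form \eqref{eqLabel}, with the same $J$ for all factors. Start with $I=J$ and add one vertex to $I$ for each factor. The added vertices form the required face. Now treat the products one after another.
\end{proof}

\begin{lemma}\label{lemClass}
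Let $g\in x\bZ[x]$ have positive coefficients of $x$ and $x^2$. For all large $M$ there is a closed subvariety $W\subset\bA^M$ with $0\notin W$ and $[W]=\bL^Mg$.
\end{lemma}

\begin{proof}
The polynomial $g$ is a sum of terms $x$ and $x^j(1-kx)$ with $j\ge2$ and $k\ge0$. To see this, first remove the linear term. Let $cx^j$, $c>0$, be the lowest remaining term. If it is the only one, we are done. Otherwise subtract $(c-1)x^j+x^j(1-kx)$, with $k$ so large that the coefficient of $x^{j+1}$ becomes positive, and repeat.

Let $v_1,\dots,v_M$ be coordinates, and give each term its own hyperplane $v_1=\lambda$ with $\lambda\ne0$. For a term $x$ take the whole hyperplane. For a term $x^j(1-kx)$ take the closed subset of the hyperplane given by $v_2\prod_{i=1}^k(v_3-i)=1$ and $v_i=0$ for $4\le i\le j+1$. Its class is $(\bL-k)\bL^{M-j-1}$. Let $W$ be the union of these disjoint sets.
\end{proof}

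\begin{lemma}\label{lemReal}
Let $\Delta$ be a labelled complex with all $c_I\le1$. For each $I$ with $c_I=1$ let $w'_I\in1+x\cO$. Then there is a monomial ideal $\fa'$ on an open subset of an affine space, with a log resolution $\mu'$ whose strata have classes in $\bZ[\bL]$, such that
$$\Delta(\mu')=\Delta\qquad\text{and}\qquad\Zmot_{\fa'}=u\sum_{I:\ c_I=1}w'_IG_I$$
for some non-zero $u\in\bZ[\bL^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $u_0\in1+x\bZ[x]$ be a common denominator of the $w'_I$. Put $u_1=u_0(1-k_1x-k_2x^2)$ with $k_2\gg k_1\gg0$. Then Lemma \ref{lemClass} applies to all the polynomials
$$g_I=(1-u_1w'_I)\prod_{j\notin I}\frac{1-x^{\nu_j}}{1-x}.$$
Let $W_I\subset\bA^M$ be the resulting subvarieties, for one large $M$.

Let $V=\prod_{i\in S}\bA^{\nu_i}$, with vector coordinates $y_i=(y_{i1},\dots,y_{i\nu_i})$. Let $V_I$ be the set where $y_i=0$ exactly for $i\in I$. Put $h_I=\prod_{j\notin I}y_{j1}$ and
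$$D_I=\{(y,v)\in V\times\bA^M\mid y_i=0\text{ for }i\in I,\ \ h_I(y)\,v\in W_I\}.$$
This set is closed in $V\times\bA^M$. Since $0\notin W_I$, the function $h_I$ has no zero on $D_I$. So $D_I$ is a proper closed subset of $V_I\times\bA^M$, isomorphic to $(V_I\cap\{h_I\ne0\})\times W_I$. The sets $I$ with $c_I=1$ are closed under taking subsets. Therefore
$$X'=\bigcup_{I:\ c_I=1}(V_I\times\bA^M)\setminus D_I$$
is open in $V\times\bA^M$.

Let $\fa'=\prod_i(y_{i1},\dots,y_{i\nu_i})^{N_i}$ on $X'$. Let $\mu'$ be obtained by blowing up the origin in each factor $\bA^{\nu_i}$. It is a log resolution with labelled complex $\Delta$. Its stratum $E_I^\circ$ is the product of $(V_I\times\bA^M)\setminus D_I$ with $\prod_{i\in I}\bP^{\nu_i-1}$. Since $[D_I]=\bL^Mg_I\prod_{j\notin I}(\bL-1)\bL^{\nu_j-1}$, we get
$$[E_I^\circ](\bL-1)^{|I|}=\bL^M\prod_{i\in S}(\bL^{\nu_i}-1)\cdot\Big(1-g_I\prod_{j\notin I}\frac{1-x}{1-x^{\nu_j}}\Big)=u\,w'_I,$$
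where $u=u_1\bL^M\prod_{i\in S}(\bL^{\nu_i}-1)$.
\end{proof}

\subs{Proof of Theorem \ref{thmB}.}
Take $H$ as in Lemma \ref{lemLower} and write it as an $\cO$-linear combination of admissible products. Let $\tilde\mu$ be given by Lemma \ref{lemFaces} for these products. Formula \eqref{eqF} for $\tilde\mu$ shows that
$$F-xH=\sum_{I:\ c_I=1}w'_IG_I\qquad\text{with }w'_I\in1+x\cO,$$
where the sum is taken in $\Delta(\tilde\mu)$. Lemma \ref{lemReal} gives $\fa'$ and $\mu'$ with $\Delta(\mu')=\Delta(\tilde\mu)$ and $\Zmot_{\fa'}=u\cdot(F-xH)$. By \ref{subHodge}, $\ord\Zmot_{\fa'}\le r_d(\al)$.

Let $\Phi$ be a combinatorial bound. The resolution $\mu\times\mathrm{id}$ of $X\times\bA^M$ has labelled complex $\Delta(\mu)$. Hence
$$\Phi(\Delta(\mu))=\Phi(\Delta(\tilde\mu))=\Phi(\Delta(\mu'))\le\ord\Zmot_{\fa'}\le r_d(\al).$$
By Theorem \ref{thmA} we may take $\Phi=r_d(\al)$, so the last inequality is an equality. \hfill$\Box$

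\section{Strata of positive genus}\label{secGen}

In this section $\fa=(f)$ and $n\ge2$. We construct a linear form on residues that is non-negative on the contribution of every exceptional divisor. Let
$$P=\{j\in S\mid a_j>0\text{ and }a_j\ne1\}\cup\{j\in S\mid a_j=-1\}.$$

\begin{lemma}\label{lemRuled}
Let $E_i$ be exceptional with $a_i=0$. Suppose that $p_{ij}=0$ for all $j\ne i$ with $a_j=0$. Then $\sum_{j\in P}p_{ij}\ge q_i$.
\end{lemma}

\begin{proof}
We may assume $q_i>0$. An exceptional divisor over a smooth variety is ruled over its image \cite[VI.1.2]{Ko96}. So $E_i$ is birational to $W\times\bP^1$, with $W$ smooth projective of dimension $n-2$, and $\mu$ contracts the general ruling. We have $p_g(W)=q_i>0$, so $W$ is not uniruled. Hence the projection to $W$ is the maximal rationally connected fibration of a smooth compactification of $E_i$. It is therefore a proper morphism over a dense open subset of $W$ \cite[IV.5]{Ko96}. Let $\Gamma\simeq\bP^1$ be a general fiber. It lies in $E_i$, since $\mu$ is proper and contracts a dense open subset of it.

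Put $d_j=E_j\cdot\Gamma$, so that $d_j\ge0$ for $j\ne i$. The divisor $\sum N_jE_j$ is principal and $\mu^*K_X\cdot\Gamma=0$. So adjunction gives
\begin{equation}\label{eqAdj}
2=-(K_Y+E_i)\cdot\Gamma=\sum_{j\ne i}(1-a_j)\,d_j.
\end{equation}
If $j\neq i$ and $d_j>0$, then a component of $E_i\cap E_j$ is generically finite over $W$. Thus $p_{ij}\ge p_g(W)=q_i$, and in particular $a_j\ne0$.

It suffices to find one such $j$ in $P$. If there is none, then every non-zero term of \eqref{eqAdj} has $a_j<0$ and $a_j\ne-1$. Each such term exceeds $d_j$. So there is exactly one, and it has $d_j=1$. This forces $a_j=-1$, a contradiction.
\end{proof}

\subs{Proof of Theorem \ref{thmG}.}
Put $T=\bL^\al t$ and $\phi_i=(\bL-1)/(\bL^{a_i}t^{-N_i}-1)$. By \ref{subHodge},
\begin{equation}\label{eqLevel}
\tau_{n-2}\Zmot_f=\tau_{n-2}(E_\emptyset^\circ)+\sum_i(q_i\bL+b_i)\,\phi_i+\sum_{\{i,j\}}p_{ij}\,\phi_i\phi_j
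\end{equation}
for some integers $b_i$, and it suffices to find a pole of this function at $t=1$. If $a_i\ne0$, then $\phi_i$ is regular there. If $a_i=0$, then $(1-t)\phi_i$ takes the value $(\bL-1)/N_i$.

(1) The coefficient of $(1-t)^{-2}$ in \eqref{eqLevel} is $(\bL-1)^2\sum p_{ij}/(N_iN_j)$, summed over the pairs with $a_i=a_j=0$. It is non-zero.

(2) By (1) we may assume that $p_{ij}=0$ whenever $a_i=a_j=0$. For $a\in\bQ\setminus\{0\}$ put $\psi_a=(\bL-1)/(\bL^a-1)$. The coefficient of $(1-t)^{-1}$ in \eqref{eqLevel} is
$$(\bL-1)\sum_{i:\ a_i=0}\frac{R_i}{N_i},\qquad\text{where }R_i=q_i\bL+b_i+\sum_{j:\ a_j\ne0}p_{ij}\,\psi_{a_j}.$$
The elements $\bL-1$ and $\psi_a$, $a>0$, have distinct degrees in $\bL$. So they are linearly independent over $\bQ$. Note that $\psi_1=1$. Define a linear form $\ell$ on their span by
$$\ell(\bL-1)=-1,\qquad\ell(1)=0,\qquad\ell(\psi_a)=1\quad\text{for }a>0,\ a\ne1.$$
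The identity $\psi_{-a}=-\psi_a-(\bL-1)$ gives $\ell(\psi_{-1})=1$, and $\ell(\psi_{-a})=0$ for all other $a>0$. Hence
$$\ell(R_i)=\sum_{j\in P}p_{ij}-q_i.$$
By Lemma \ref{lemRuled} this is non-negative for every $i$ with $a_i=0$. By hypothesis it is positive for one of them. So $\sum R_i/N_i\ne0$. \hfill$\Box$

\subs{Proof of Corollary \ref{corN}.}
Let $\nu=\sum\omega_i$ and $\al=\nu/N$. An interior lattice point of $\gamma$ has all coordinates at least $1$, so $\al\le1$. The blow-up of $\bA^n$ with weights $\omega$ has a toric exceptional divisor $E$ with label $(\nu,N)$. It is smooth along the open torus orbit of $E$. There the strict transform of $f^{-1}(0)$ meets $E$ transversally, along a non-degenerate hypersurface $V$ with Newton polytope $\gamma$. The geometric genus of $V$ is the number of interior lattice points of $\gamma$ \cite{Kh}, so it is positive.

Choose a log resolution of the weighted blow-up that is an isomorphism over the simple normal crossings locus \cite[Theorem 10.45]{Ko13}. Let $E_i$ be the strict transform of $E$. Let $E_j$ be the component of the strict transform of $f^{-1}(0)$ that contains $V$. Then $p_{ij}>0$ and $a_j=1-\al$. Moreover $q_i=0$, because $E$ is rational and $n\ge3$. Apply Theorem \ref{thmG} (1) if $\al=1$, and Theorem \ref{thmG} (2) if $\al<1$. \hfill$\Box$

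\section{Examples}\label{secEx}

\subs{Proof of Theorem \ref{thmRV}.}
Let $\al=1/5$ and $H=\{h=0\}$. For $c=0,1$ let $W_c=\{p=c,\ y=0\}$. These are smooth affine quadric surfaces, of class $\bL^2+\bL$, and the map $(p,y):\bA^4\to\bA^2$ is smooth along them.

The form $dp\wedge du$ vanishes only where $u=w=0$, and there $h=2$. We have
$$dh=(u^2-u-1)\,dp+p(2u-1)\,du,$$
and $u^2-u-1\ne0$ on $H$. So $H$ is smooth. It is disjoint from $\{p=0\}$. On $W_1$ we have $h=u(u-1)$, so $dp$, $dy$, $dh$ are independent along $W_1\cap H$. This intersection consists of three disjoint affine lines, two with $u=0$ and one with $u=1$.

Outside $W_0\cup W_1$ the two graphs $y=0$ and $y=-p^2(p-1)^5$ are disjoint. They are transversal to the disjoint smooth cylinders $\{p=0\}$ and $H$. Hence we get a log resolution of $f$ by pulling back, along $(p,y)$, the minimal log resolution of the plane curve $p^3y^4(y+p^2(p-1)^5)^2$. The labels $(\nu_i,N_i)$ are:
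\begin{itemize}
\item $(1,3)$, $(1,4)$, $(1,2)$, $(1,10)$ for the strict transforms;
\item $(2,9)$ and $(3,15)$ over $W_0$;
\item $(k+1,6k)$ with $1\le k\le5$ over $W_1$.
\end{itemize}
Only $H$ has $a_i<0$, namely $a_i=-1$. All divisors that meet $H$ have even multiplicity. So $N_J$ is even whenever $\al_J<1/5$, and the vertex $(3,15)$ shows that $1/5$ is remarkable.

The divisors with $a_i=0$ are $(3,15)$ and $(6,30)$. They are disjoint, and isomorphic to $\bP^1\times W_0$ and $\bP^1\times W_1$. In the plane, each of the two curves $\bP^1$ has three neighbours, with $a_j=1/5,\,1/5,\,3/5$. Put $T=\bL^{1/5}t$. With $\psi_a$ as in Section \ref{secGen}, so that $\psi_{-1}=-\bL$, the value of $(1-t)\Zmot_f$ at $t=1$ is
$$(\bL-1)\big(\bL-2+2\psi_{1/5}+\psi_{3/5}\big)\Big(\frac{[W_0]}{15}+\frac{[W_1\setminus H]-\bL\,[W_1\cap H]}{30}\Big).$$
The last factor equals $\big(2(\bL^2+\bL)+(\bL^2-2\bL)-3\bL^2\big)/30=0$. \hfill$\Box$

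\subs{Log canonical hypersurfaces.}\label{exLc}
Let $f$ be homogeneous of degree $N$ in $n>N\ge2$ variables, with an isolated singularity. Its only remarkable number is $1$. Blowing up the origin gives an edge with labels $(1,1)$ and $(n,N)$. For $\al=n/N$ we find
$$C_\al(t)=-\frac1{1-t^N}\sum_{1\le k<1/(\al-1)}t^{-k}.$$
So $n/N$ is notable exactly when $n<2N$. Since $n/N>1$, it does not come from a divisor on the log canonical model used in \cite{BSZ26}.

\subs{Quadrics.}\label{exQuad}
For $f=x_1^2+\dots+x_n^2$ with $n\ge4$, the number $n/2$ is not notable by \ref{exLc}. Here one can see with hypersurfaces alone that no combinatorial bound detects it. Apply the first blow-up in the proof of Lemma \ref{lemFaces} to the strict transform, with $s=1$. This gives a full triangle with labels $(1,1)$, $(2,1)$, $(n,2)$. Now start instead from a line in $\bA^2$ and blow up a point on it. Multiply by $\bA^{n-3}$, and blow up a point in the intersection of the two divisors. This gives the same triangle, and the only pole is $-1$.

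\subs{Hyperplane arrangements.}\label{exArr}
Write $C_\al=\sum_{0\le\delta<1}C_\al^\delta$, where $C^\delta_\al$ collects the terms of \eqref{eqC} with $\sum k_ia_i=\delta$. The substitution $t\mapsto e^{2\pi\sqrt{-1}\al}t$ multiplies $C_\al^\delta$ by $e^{-2\pi\sqrt{-1}\delta}$. So $\al$ is notable as soon as one $C^\delta_\al$ has a pole at a root of unity.

Consider a reduced central arrangement of $N$ planes in $\bC^3$. Suppose that $m$ of them contain a common line, where $2N/3<m\le N-2$, and that the arrangement is otherwise generic. The only remarkable number is $2/m$. Blow up the origin and then the line, and take $\al=3/N$. The line has $a_i=-\delta$, with $\delta=3m/N-2>0$. The planes have $a_i=1-3/N>\delta$. Up to a Laurent polynomial, $C^\delta_\al$ is therefore $-t^{N-m}/(1-t^N)$. Thus $3/N$ is notable.

\subs{The role of the level.}\label{exLevel}
We show that a combinatorial criterion which names no level can detect a pole that is not notable. Take $\al=1$ and consider the pairs $(X,\fa)$ with all $N_i\ge2$. This condition is independent of $\mu$, since it says that the coefficient of $T$ in $F$ is zero.

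Put $T=t/x$ and expand elements of $B$ as power series in $x$ over $\bQ(t)$. For $g\in\bQ(t)$ let $\lambda(g)$ be the sum of the residues of $g\,dt/t^2$ on $\bC^*$. The constant term of each $G_I$ is $0$ or $\pm\prod_{i\in I_0}t^{N_i}/(1-t^{N_i})$, and $\lambda$ vanishes on it by the residue theorem. So $\lambda$ takes the same value on the coefficients of $x$ in $F$ and in $\sum c_IG_I$. This value is therefore combinatorial and independent of $\mu$. If it is non-zero, then the coefficient of $x$ in $F$ is not a Laurent polynomial, and $-1$ is a pole.

For the edge with labels $(3,3)$ and $(1,2)$ we have $\sum c_IG_I=1/\big((1-t^3)(1-t^2/x)\big)$. The coefficient of $x$ is $-t^{-2}/(1-t^3)$, on which $\lambda$ takes the value $1$. But $1$ is not remarkable and $C_1=0$, so $1$ is not notable.

\end{document}
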